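# Hodge modules from quantum cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Hodge module structures on quantum $\mathcal D$-modules without using a mirror. Let $X$ be a Fano manifold whose cohomology is generated by divisors and whose small quantum cohomology is generically semisimple. Under a Lefschetz condition on the cup product, we show that the Fourier-Laplace transform of its quantum $\mathcal D$-module, with the order filtration, is a pure polarizable Hodge module. The same holds for every Fano iterated projective bundle. As an application, we obtain pure polarized non-commutative Hodge structures for Fano zero loci of arbitrary globally generated vector bundles on such varieties.

## 1. Introduction

The quantum connection of a Fano manifold is expected to be an object of Hodge theory. The prediction goes back to Cecotti and Vafa [CV] and was made precise by Hertling [He], Iritani [Ir] and Katzarkov, Kontsevich and Pantev [KKP]. We are concerned with its global form: the small quantum $\mathcal D$-module should underlie a variation of pure polarized non-commutative Hodge structures on the whole torus of Kähler parameters.

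Near the large radius limit, purity and polarization on $(p,p)$-classes were proved in [Ir]. The global results known to us all use a Landau-Ginzburg mirror. Toric varieties are treated in [Ir, RS15], and nef toric complete intersections by Reichelt and Sevenheck [RS20, Theorem 6.6] and Mochizuki [Mo15]. In [RS20] the mirror supplies a Hodge module structure on a GKZ-system, and the main work is to identify its Hodge filtration with the order filtration. Here we go in the opposite direction: we start from the order filtration and construct the Hodge module.

Call a Fano manifold $X$ of dimension $n$ *admissible* if $H^*(X,\mathbb C)$ is generated by $H^2$ and the small quantum product is generically semisimple. Let $M$ be the Fourier-Laplace transform of its quantum $\mathcal D$-module (Section 3.1). We say that $X$ is *of Hodge type over* $\Bbbk\subset\mathbb R$ if $M$, with its order filtration, underlies a pure polarizable $\Bbbk$-Hodge module. By a theorem of Sabbah, this implies the above conjecture for $X$, with a $\Bbbk$-structure compatible with the Stokes filtration.

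Consider the following condition on the classical cohomology ring, where $c_1=c_1(X)$.

**(L)** For every non-zero integral class $d$ in the Mori cone there is $D\in H^2(X,\mathbb C)$ with $D\cdot d=0$ such that multiplication by $D^{\,n-2j-c_1\cdot d}$ is injective on $H^{2j}(X)$ whenever the exponent is positive.

**Theorem** (Theorem 5.3 below). *An admissible Fano manifold satisfying (L) is of Hodge type over $\mathbb R$.*

No group action, degeneration or presentation of $X$ is assumed. Our second result needs no further hypothesis. A *Fano tower* is a Fano manifold obtained from a point by successively projectivizing vector bundles, which need not be split or homogeneous.

**Theorem** (Theorem 6.2 below). *Every Fano tower is admissible and of Hodge type over $\mathbb Q$.*

By a direct image we then reach varieties whose quantum cohomology is not semisimple.

**Theorem** (Theorem 7.2 below). *Let $Y$ be a Fano tower, for instance a product of projective spaces. Let $E$ be any globally generated vector bundle on $Y$ of rank at least two such that $c_1(Y)-c_1(E)$ is ample. Then the reduced quantum $\mathcal D$-module of $(Y,E)$ underlies a variation of pure polarized non-commutative $\mathbb Q$-Hodge structures on the whole Kähler torus.*

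This is the conclusion of [RS20, Theorem 6.6], where $E$ is a sum of line bundles. For general $E$ we know of no GKZ-system or mirror.

The proofs have two steps. In Section 4 we deduce from the hard Lefschetz theorem on $X$ that the Higgs bundle $\operatorname{gr}^FM$ is stable. The correspondence of Simpson [Si] and Mochizuki [Mo06] then produces a variation of Hodge structure with this Higgs bundle. Its connection could differ from the given one by accessory parameters, as in the uniformization of curves. The second step excludes them, by an algebraic argument in Section 5 and by a topological one in Section 6. Section 2 illustrates both steps.

Several ingredients have predecessors. Generically $M$ is Dubrovin's second structure connection [Du]; see also [IMM]. Recovering a quantum $\mathcal D$-module from its ring is the quantization problem of Guest [Gu], studied for $G/B$ by Mare [Mar]. Our answer is in the spirit of Fubini type rigidity [LR], and Lemma 5.1 is modelled on Givental's polynomiality argument [Gi]. The idea that a cyclic symmetry determines the monodromy is used by Golyshev [Go].

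We do not prove the conjecture for all Fano manifolds. We also do not treat the weak Fano case, and we do not identify our real structures with the $\widehat\Gamma$-structure.

We end with some notation. Put $H=H^*(X,\mathbb C)$, $N=\dim H$, $H_k=H^{2k}$ and $H_{\le p}=\bigoplus_{k\le p}H_k$. The operator $\deg$ equals $k$ on $H_k$, and $(\,,)$ is the Poincaré pairing. Let $\Lambda$ be the monoid of integral classes in the Mori cone, and grade $R=\mathbb C[\Lambda]$ by $\deg Q^d=c_1\cdot d$. Let $S\subset\operatorname{Spec}R$ be the open torus. For $a\in H^2$ put $\partial_aQ^d=(a\cdot d)Q^d$. Hodge filtrations are increasing, with $F_p=F^{n-p}$ on a variation of weight $n$. We do not keep track of the weights of non-commutative Hodge structures; adding $\frac k2\frac{dz}z$ to the connection only shifts the weight by $k$.

## 2. A guiding example

For $X=\mathbb P^1$ the module $M$ has the solution $t^{-1/2}{}_2F_1(\frac14,\frac34;1;4q/t^2)$. This is a period of the curves $y^2=t-x-q/x$, but suppose that we did not know it.

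On the $t$-line the order filtration has graded pieces $\mathcal E_0=\mathcal O$ and $\mathcal E_1=\mathcal O(1)$. Passing to Deligne's lattice lowers the degree of $\mathcal E_1$ by one at each of the points $t=\pm2\sqrt q$. The exponent at infinity adds $\frac12$ to both degrees. The parabolic degrees are therefore $\frac12$ and $-\frac12$. Since $\mathcal E_1$ is the only proper graded Higgs subbundle, the Higgs bundle is stable and comes from a variation of Hodge structure.

We shall see that, in general, this variation yields a second quantization of the relations of the quantum ring. It agrees with the quantum differential equations at $Q=0$ and modulo $z^2$. For the flag threefold the relations are
$$p_1^2-p_1p_2+p_2^2=q_1+q_2,\qquad p_1p_2(p_1-p_2)=q_1p_2-q_2p_1 .$$
As $z^2q_i$ has degree four, there is no room for a difference. For the del Pezzo threefold of degree five the quantum differential operator is
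$$\theta^4-q(11\theta^2+11z\theta+3z^2)-q^2,\qquad\theta=zq\partial_q .$$
Here the coefficient $3$ is an accessory parameter which the ring does not see. Condition (L) rules out terms of this kind.

## 3. Quantum $\mathcal D$-modules and the Fourier-Laplace transformation

In this section we describe the order filtration and its behaviour at the singularities. In Sections 3 to 5, $X$ is admissible and $n\ge1$.

### 3.1. The order filtration

Put $U=c_1\star$. The quantum $\mathcal D$-module is $\mathcal H=H\otimes\mathcal O_S[z]$ with the flat connection
$$\nabla_a=\partial_a+z^{-1}a\star,\qquad\nabla_{z\partial_z}=z\partial_z-z^{-1}U+\deg .$$
Flatness gives $\partial_aU=a\star-[\deg,a\star]$.

Near a general point of $S$, let $e_i$ be the idempotents and $u_i$ the corresponding eigenvalues of $U$. Let $\ell_i(\phi)$ be the coefficient of $e_i$ in $\phi\in H$. The preceding identity gives $\ell_i(a)=\partial_au_i$. Since $H^2$ generates the quantum ring, the $u_i$ are pairwise distinct for general $Q$. A *line* means a subvariety $\mathbb A^1\times\{Q\}$ of $\mathbb A^1_t\times S$.

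We make $M=\mathcal H[z^{-1}]$ into a $\mathcal D$-module on $\mathbb A^1\times S$ by
$$t=-z\nabla_{z\partial_z}-\tfrac z2,\qquad\partial_t=-z^{-1}.$$
Its order filtration is $F_pM=F_p\mathcal D\cdot1$. Let $[\,\cdot\,]_p:H\otimes\mathcal O_S[t]\to M$ be the $\mathcal O_S[t]$-linear map with $[\phi]_p=z^{-p}\phi$ for $\phi\in H$. The operator $\kappa_p=p+\frac12-\deg$ is invertible, and for $\phi\in H$ we have
$$[(t-U)\phi]_{p+1}=[\kappa_p\phi]_p,\qquad\partial_t[\phi]_p=-[\phi]_{p+1},\qquad\nabla_a[\phi]_p=[a\star\phi]_{p+1}.\tag{1}$$

**Lemma 3.1.** *The map $[\,\cdot\,]_p$ is a bijection onto $z^{-p}\mathcal H$ and identifies $H_{\le p}\otimes\mathcal O_S[t]$ with $F_pM$. Hence $F_pM=z^{-p}\mathcal H$ for $p\geq n$, and*
$$\mathcal E_p:=\operatorname{gr}^F_pM=\operatorname{coker}\big(t-U:H_{\le p-1}\otimes\mathcal O_S[t]\to H_{\le p}\otimes\mathcal O_S[t]\big).$$
*The module $M$ is holonomic, and every line is non-characteristic for it.*

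*Proof.* By (1), the term of $t^k[\phi]_p$ with the highest power of $z$ is $z^{k-p}\kappa_{p-k}\cdots\kappa_{p-1}\phi$. This gives the bijection. The description of $F_pM$ follows from (1) by induction, because $H_{\le p}$ and $H^2\star H_{\le p}$ span $H_{\le p+1}\otimes\mathcal O_S$.

Let $\tau$ be the symbol of $\partial_t$. Then $\operatorname{gr}^FM$ is finite over $\mathcal O_S[t,\tau]$ and is killed by $\tau^{n+1}\det(t-U)$. This proves the last assertion. ∎

Let $\mathcal V$ be the restriction of $M$ to the complement of $\Delta=\{\det(t-U)=0\}$. It is a flat bundle of rank $N$, filtered by subbundles, and each $[\,\cdot\,]_p$ is a frame. From (1) we get
$$(t\partial_t+\nabla_{c_1})[\phi]_p=-[\kappa_p\phi]_p.\tag{2}$$
Let $\mathcal V_1$ be the restriction of $\mathcal V$ to $t=1$, and define $x:\mathbb G_m\times S\to S$ by $x^d=Q^dt^{-c_1\cdot d}$. By (2) we have $\mathcal V=t^{-1/2}\otimes x^*\mathcal V_1$ for $t\ne0$.

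The formula $\langle[\phi]_0,[\psi]_n\rangle=(\phi,(t-U)^{-1}\psi)$ defines a non-degenerate pairing on $\mathcal V$. It is flat by (1), the formula for $\partial_aU$, and the fact that $\kappa_0$ is adjoint to $1-\kappa_n$. By (1) again, $\langle1,F_{n-1}\rangle=0$. Differentiating gives $\langle F_p,F_{n-1-p}\rangle=0$. Thus $(\mathcal V,F)$ is self-dual.

### 3.2. Brieskorn lattices

For a filtered $\mathcal D$-module $L$ on $\mathbb A^1\times B$ put
$$G(L)=\varinjlim_p\,(F_pL,\partial_t)=\sum_p\partial_t^{-p}F_pL\ \subset\ L[\partial_t^{-1}].$$
This is an $\mathcal O_B[z]$-module with $z=-\partial_t^{-1}$. We define $\nabla_{z\partial_z}$ on it by the above formula for $t$. Lemma 3.1 shows that $G(M)=\mathcal H$. We use the following result as in [RS20, Section 6].

**Theorem 3.2** (Sabbah [Sab08, Corollary 3.15], [Sab11]). *Let $L$ underlie a pure polarizable $\Bbbk$-Hodge module on $\mathbb A^1\times B$ for which all lines are non-characteristic. Then $G(L)$ underlies a variation of pure polarized non-commutative $\Bbbk$-Hodge structures on $B$. In particular, there is a non-degenerate flat pairing between its fibres at $z$ and $-z$ for $z\ne0$.*

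### 3.3. Deligne lattices

**Lemma 3.3.** *Near the origin of $\operatorname{Spec}R$, the sections $[\phi]_{\deg\phi}$, for $\phi$ in a homogeneous basis of $H$, form a frame of $\mathcal V_1$ adapted to $F$. It differs from each frame $[\,\cdot\,]_p$ by a matrix invertible at the origin. In this frame $\nabla_a$ has a regular matrix whose value at the origin is $a\cup$.*

*Proof.* At $t=1$ and $Q=0$, the operator $t-U=1-c_1\cup$ is unipotent and triangular. So near the origin it is invertible, and $H_p$ is a complement of $(1-U)H_{\le p-1}$ in $H_{\le p}$. Now apply (1). ∎

Fix a general line. Since $(e_i,1)=(e_i,e_i)\ne0$, no eigenvector of $U$ lies in $H_{\le n-1}$. Hence for $p\le n$ the sheaf $\mathcal E_p$ extends to the vector bundle
$$\mathcal E_p=\operatorname{coker}\big(H_{\le p-1}\otimes\mathcal O(-1)\to H_{\le p}\otimes\mathcal O\big)\tag{3}$$
on $\mathbb P^1$. By (2) and Lemma 3.3, at $t=\infty$ this is the graded piece of the Deligne lattice with exponent $\frac12$. The Higgs field along $\partial_t$ is induced, up to sign, by $H_{\le p}\subset H_{\le p+1}$. Each $\ell_i$ induces a surjection $\mathcal E_p\to\mathbb C_{u_i}$.

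Put $\alpha=\frac{n-1}2$. For $-1<b\le0$, let $V_i^b$ be the Deligne lattice at $u_i$ with exponents in $[b,b+1)$. Let $\mathcal E_p^b$ be the bundle which equals $\operatorname{gr}^F_pV_i^b$ near each $u_i$ and equals (3) elsewhere.

**Lemma 3.4.** *Near $u_i$ we have $\mathcal E_p^b=\mathcal E_p$ if $p\le\alpha-b$, and $\mathcal E^b_p=\ker\ell_i$ otherwise. For even $n$ the local monodromy is a reflection. For odd $n$ it is a transvection, and the residue of the Higgs field has rank one.*

*Proof.* The diagonal entries of $\deg$ in the basis $(e_i)$ are $n/2$, since $\deg-n/2$ is skew. So $H[[z]]$ has a basis $\hat e_i\equiv e_i\bmod z$ with $\nabla_{z\partial_z}\hat e_i=(n/2-u_i/z)\hat e_i$. Equivalently,
$$(t-u_i)\partial_t\,z^k\hat e_i=(\alpha+k)\,z^k\hat e_i.\tag{4}$$
Say that $m\in M$ has order $\alpha+k$ at $u_i$ if its $\hat e_i$-component starts with $z^k$. After localizing at $t=u_i$, let $L^b$ consist of the elements of order at least $b$.

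Then $L^b$ has finite colength in $F_nM$, so it is a lattice, and it is stable under $(t-u_i)\partial_t$. The submodule $L^{b+1}$ has colength one, and $\partial_tL^{b+1}\subset L^b$. Hence the residue on $L^b$ has rank at most one, and its trace lies in $(\alpha+\mathbb Z)\cap[b,b+1)$. Therefore $L^b=V_i^b$, and the assertion on the monodromy follows for even $n$.

Elements of $F_pM$ have order at least $\alpha-p$, and the coefficient of $z^{-p}\hat e_i$ is given by $\ell_i$. If it vanishes, the remaining terms of order less than $b$ can be removed by subtracting multiples of $z^{-j}\cdot1\in F_{p-1}M$. This gives the formula for $\mathcal E_p^b$.

For odd $n$, the Higgs residue sends $1\in\mathcal E^0_\alpha$ to $-(t-u_i)\cdot1$. This is non-zero in the fibre of $\mathcal E^0_{\alpha+1}=\ker\ell_i$, because $\ell_i(1)=1$. ∎

## 4. Hodge structures from the quantum Higgs bundle

The aim of this section is to construct a variation of Hodge structure $\mathcal V'$ with the same Higgs bundle as $\mathcal V$, and to show that it suffices to compare the two local systems.

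### 4.1. Stability

We stay on a general line. Let $\mathcal G=\bigoplus\mathcal G_p$ be a graded subbundle of $\mathcal E=\bigoplus_{p\le n}\mathcal E_p$. Its parabolic degree is
$$\operatorname{pardeg}\mathcal G=\int_{-1}^0\deg(\mathcal G\cap\mathcal E^b)\,db+\tfrac12\operatorname{rk}\mathcal G .$$
Up to a positive factor, this is the degree of its saturation in the graded Deligne extension on any cover where the local monodromies are unipotent.

**Proposition 4.1.** *If $\mathcal G$ is stable under the Higgs field and $0\ne\mathcal G\ne\mathcal E$, then $\operatorname{pardeg}\mathcal G<0$.*

*Proof.* If $\ell_i(\mathcal G_p)\ne0$ and $p<n$, then $\ell_i(\mathcal G_{p+1})\ne0$. Let $I$ be the set of $i$ such that $\ell_i(\mathcal G_p)\ne0$ for some $p\le\alpha+1$. Put
$$\mathcal G'_p=\mathcal G_p\cap\bigcap_{i\notin I}\ker\ell_i,\qquad W=\bigoplus_{i\in I}\mathbb Ce_i,\qquad w_p=\dim(W\cap H_{\le p}).$$
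By Lemma 3.4, near $u_i$ with $i\notin I$ we have $\mathcal G_p\cap\mathcal E^b_p=\mathcal G'_p$. For $i\in I$ the colength at $u_i$ is one when $p>\alpha-b$ and zero otherwise. Summing it over $p$ and integrating over $b$ gives $n-\alpha=\frac{n+1}2$. Thus
$$\operatorname{pardeg}\mathcal G=\tfrac12\sum_{p=0}^n\big(\chi(\mathcal G'_p)+\chi(\mathcal G'_p(-1))\big)-\tfrac{n+1}2\dim W .$$
By (3), $H^0(\mathcal E_p)=H_{\le p}$, and the sections vanishing at $\infty$ form $H_{\le p-1}$. So $h^0(\mathcal G'_p)\le w_p$ and $h^0(\mathcal G'_p(-1))\le w_{p-1}$. With $g_k=w_k-w_{k-1}$ we obtain
$$\operatorname{pardeg}\mathcal G\le\sum_k\big(\tfrac n2-k\big)g_k.\tag{5}$$
The space $W$ is stable under $U$. So its associated graded space, which has dimension $g_k$ in degree $k$, is stable under $c_1\cup$. Hard Lefschetz gives $g_k\le g_{n-k}$ for $k\le n/2$. There are three cases.

If $0\ne W\ne H$, then $g_n=1$ because $(e_i,1)\neq0$, and $g_0=0$ because $1\notin W$. So the right side of (5) is negative.

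If $W=0$, then $\chi(\mathcal G'_p)\le0$ and $\chi(\mathcal G'_p(-1))\le-\operatorname{rk}\mathcal G_p$. So the parabolic degree is negative.

If $W=H$, the right side of (5) is zero. Equality would force $H^0(\mathcal G_p)=H_{\le p}$ for all $p$, and hence $\mathcal G=\mathcal E$. ∎

### 4.2. The variation $\mathcal V'$

We use [Mo06, Theorem 1.4] in the following form. On a polarized projective manifold with a simple normal crossing divisor, a slope polystable logarithmic Higgs bundle with vanishing rational Chern classes has a pluriharmonic metric adapted to the trivial parabolic structure. The metric is unique up to the choice of Hermitian forms on the multiplicity spaces of the stable summands.

**Proposition 4.2.** *There are an irreducible polarizable real variation of Hodge structure $\mathcal V'$ of weight $n$ on the complement of $\Delta$, with $\operatorname{rk}F_p\mathcal V'=\dim H_{\le p}$, and a generator $\Omega$ of $F_0\mathcal V'$, with the following properties.*

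1. *On a general line, the monodromy at each $u_i$ is a reflection for even $n$ and a transvection for odd $n$. Moreover $\Omega$ lies in the Deligne lattice $V_i^0$.*
2. *We have $(t\partial_t+\nabla_{c_1}+\frac12)\Omega=0$.*
3. *For large $|t|$, the space of multivalued flat sections can be identified with $H$ so that*
$$\Omega=e^{\log Q}\sum_{d\in\Lambda}I_d\,Q^d\,t^{-1/2-c_1-c_1\cdot d},\qquad I_d\in H,\quad I_0=1,$$
*where $\log Q\in H^2$.*

*Proof.* Let $\mathcal U\subset S$ be the open set on which $\mathcal V_1$ is defined.

*Step 1: a compactification.* Since $c_1$ is ample, $S$ has a complete simplicial toric compactification whose rays are nef or spanned by $-c_1$. Along the divisors given by nef rays, $\mathcal V_1$ is regular and unipotent by Lemma 3.3. Along the other prime divisors in the complement of $\mathcal U$, it is regular and quasi-unipotent by restriction to general lines.

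On a manifold, both properties can be checked in codimension one [De, II.4.1], [Ka, Theorem 3.1]. Applying this on local smooth covers, we see that $\mathcal V_1$ is regular and quasi-unipotent at infinity. Choose a finite Galois étale cover $\mathcal U'\to\mathcal U$, with group $\Gamma$, on which the monodromy group is neat. All local monodromies on $\mathcal U'$ are then unipotent.

Choose an equivariant projective simple normal crossing compactification of $\mathcal U'$ with two properties. First, the $F_p$ extend to subbundles of Deligne's extension. Second, the map to the quotient of $S$ by the one-parameter subgroup $c_1$ extends to a morphism $f$ to a projective compactification of this quotient. The graded Deligne extension $\overline{\mathcal E}$ is a logarithmic Higgs bundle with vanishing rational Chern classes.

*Step 2: polystability.* Let $0\ne\mathcal G\ne\overline{\mathcal E}$ be a saturated, graded, $\Gamma$-invariant Higgs subsheaf. By Proposition 4.1 its degree on a general fibre of $f$ is a negative integer.

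Take the polarization $f^*A+\varepsilon L$, with $A$ and $L$ ample and $L$ invariant. The degree of $\mathcal G$ is a polynomial in $\varepsilon$ with constant term at most $-1$. Its other coefficients are bounded above, uniformly over all subsheaves of $\overline{\mathcal E}$. So for small $\varepsilon$ all such $\mathcal G$ have negative degree. The maximal destabilizing Higgs subsheaf and the socle are graded and $\Gamma$-invariant, being canonical. Hence $\overline{\mathcal E}$ is polystable.

*Step 3: the variation.* Average Mochizuki's metric over $\Gamma$ and over the circle acting through the grading. By [Si] we obtain a polarized complex variation $\mathcal V'_1$ on $\mathcal U$. On $\mathcal U'$ its local monodromies are unipotent, and its graded Deligne extension is $\overline{\mathcal E}$ by the norm estimates of [CKS].

The flat connection does not depend on the choice of metric. Since $\overline{\mathcal E}$ is self-dual, so is $\mathcal V_1'$. Put $\mathcal V'=t^{-1/2}\otimes x^*\mathcal V'_1$, and let $\Omega$ correspond to $1\in\mathcal E_0$. Then assertion 2 holds.

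*Step 4: local monodromy.* Unipotent Deligne extensions commute with pull-back. So the isomorphism $\operatorname{gr}\mathcal V'\simeq\operatorname{gr}\mathcal V$ respects all Deligne lattices. In particular the exponents of $\mathcal V$ and $\mathcal V'$ agree.

For a variation of Hodge structure, the logarithm of the unipotent part of the monodromy is strict for the limit Hodge filtration. Its rank therefore equals that of the graded Higgs residue. Now assertion 1 follows from Lemma 3.4. In the same way, if $\{t=0\}\not\subset\Delta$, then $\mathcal V'$ has trivial monodromy there and extends across it.

The local system $\mathcal V'$ is irreducible. Otherwise it would split as a variation, and give a graded Higgs subbundle of parabolic degree zero. Being self-dual and polarized, it is isomorphic to its conjugate, so it is real or quaternionic. The second case is impossible because some monodromy operator $\gamma$ has $\operatorname{rk}(\gamma-1)=1$. The Hodge decomposition of an irreducible variation is unique up to a shift, so it is compatible with the real structure.

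*Step 5: the origin.* Take a toric resolution of $\operatorname{Spec}R$. Near the fibre over the origin, $\mathcal V'_1$ has unipotent monodromy. Its Deligne extension is a trivial bundle with fibre $K$, with $\nabla_a=\partial_a+N_a$ for constant nilpotent operators $N_a$.

By Step 4 and Lemma 3.3, $\Omega$ is a holomorphic $K$-valued function there, hence a convergent series $\sum_{d\in\Lambda}I_dx^d$. Also, at a torus fixed point we have $\operatorname{gr}^FK\simeq H$, with $N_a$ acting as $a\cup$ and $I_0$ corresponding to $1$.

The $N_a$ are morphisms of type $(-1,-1)$ of the limit mixed Hodge structure [CKS]. So Deligne's splitting gives an isomorphism $K\simeq\operatorname{gr}^FK$ which commutes with them. This proves assertion 3. ∎

Let $M'$ be the pure Hodge module on $\mathbb A^1\times S$ which extends $\mathcal V'$, and put $\mathcal H'=G(M')$. Theorem 3.2 applies to $M'$ over some dense open set $B\subset S$.

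**Lemma 4.3.** *On a general line, $\Omega\in\mathcal H'$, and $\mathcal H'\otimes\mathbb C[[z]]$ has a basis $\hat e'_1,\dots,\hat e'_N$ satisfying (4).*

*Proof.* We have $\Omega\in F_0M'$ by Proposition 4.2(1). By the stationary phase formula [Mal], $\mathcal H'\otimes\mathbb C((z))$ is the sum of the microlocalizations of $M'$ at the $u_i$. Each has rank one and a generator $\hat e'_i$ satisfying (4).

The vanishing cycles at $u_i$ form a real Hodge structure of rank one, so their Hodge type is forced. For even $n$, the space $\operatorname{gr}_V^{-1/2}M'$ has type $(\frac n2,\frac n2)$. For odd $n$, the operator $\partial_t$ identifies $\operatorname{gr}_V^{-1}M'$ with the quotient of type $(\frac{n+1}2,\frac{n+1}2)$ of $\operatorname{gr}_V^0M'$.

Strict specializability [Sai, 3.2] now shows, for $b<0$, that $F_p\operatorname{gr}_V^bM'\ne0$ if and only if $b\in\alpha+\mathbb Z$ and $p\ge\alpha-b$. So for large $p$ the least order of an element of $F_pM'$ is $\alpha-p$. Hence $\mathcal H'\otimes\mathbb C[[z]]$ projects onto each $\mathbb C[[z]]\hat e'_i$. Being stable under $t$, it is the sum of these projections. ∎

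### 4.3. A criterion

**Proposition 4.4.** *If $\mathcal V$ and $\mathcal V'$ have isomorphic local systems, then $X$ is of Hodge type over $\mathbb R$. If this local system is defined over $\mathbb Q$, then $X$ is of Hodge type over $\mathbb Q$.*

*Proof.* Both connections are regular, so $M'$ is a composition factor of $M$. Any other factor is supported on $\Delta$, and its support dominates $S$ because the lines are non-characteristic. But on a general line $M$ has multiplicity one at each $u_i$ by Lemma 3.1, and so does $M'$. Hence $M\simeq M'$. Let $F^H$ be the resulting Hodge filtration on $M$.

Consider a general line. Equation (4) determines $\hat e_i$ up to a scalar, so $\mathcal H'=\mathcal H$ by Lemma 4.3. Thus $\Omega$ lies in $\mathcal H=[H\otimes\mathbb C[t]]_0$. It also lies in the Deligne lattice with exponent $\frac12$ at infinity. By (2) and Lemma 3.3, that lattice has the frame $t^{-\deg\phi}[\phi]_0$. So $\Omega$ is a constant multiple of $1$, and
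$$F_pM\subset F^H_pM\subset z^{-p}\mathcal H .$$
For $p\ge n$ these are equalities. For $p<n$ the first two modules have the same rank and $F_pM$ is saturated in $F_nM$, so they are equal.

Thus $F=F^H$ over a dense open subset of $S$. The module $\operatorname{gr}^FM$ is free over $\mathcal O_S$ by Lemma 3.1. The module $\operatorname{gr}^{F^H}M$ has no $\mathcal O_S$-torsion, since it is Cohen-Macaulay [Sai, 5.1.13] and every component of its support dominates $S$. So $F=F^H$ everywhere.

Finally, on an irreducible local system the real structure and the flat pairing are unique up to scalars. This gives the last assertion. ∎

## 5. Comparison of the two connections

We now show that $\mathcal H'$ quantizes the quantum cohomology ring, and that under (L) there is only one such quantization.

### 5.1. A second $J$-function

Let $\mathcal R$ be the graded ring generated by $R[z]$ and the operators $z\nabla_a$, where $z$ and $z\nabla_a$ have degree one. It acts on $H[z^{\pm1}][[Q]]$, with $z\nabla_a$ acting as $z\partial_a+a$. For $f\in\operatorname{Sym}H^2$, let $\hat f\in\mathcal R$ be obtained by substituting $z\nabla_a$ for $a$. Choose homogeneous $f_1,\dots,f_N\in\operatorname{Sym}H^2$ which map to a basis of $H$.

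The fundamental solution embeds $H\otimes R[z]$ into this module of series. It sends $1$ to Givental's function $J=\sum J_dQ^d$. Here $J_0=1$, and $J_d\in H[z^{-1}]$ is homogeneous of degree $-c_1\cdot d$.

There is a similar map for $M'$ over $B$. Expand a section at $t=\infty$ as $m=e^{\log Q}\sum_km_k\,t^{-k-1/2-c_1}$, and put
$$j(m)=z^{-\deg}\sum_k\frac{\Gamma(\frac12+c_1)}{\Gamma(k+\frac12+c_1)}\,m_k\,z^{-k}.$$
This converges for $z\ne0$. It turns $\partial_t$ into $-z^{-1}$ and $\nabla_a$ into $\partial_a+a/z$, so it extends to $\mathcal H'[z^{-1}]$. By Proposition 4.2(3), the series $J'=j(\Omega)=\sum_{d\in\Lambda}J'_dQ^d$ has $J_0'=1$ and the same homogeneity as $J$. The series $\hat f_\nu J'$ are linearly independent. So for fixed $z\neq0$, the map $j$ is an isomorphism of flat bundles on $B$.

**Lemma 5.1.** *For $A\in\mathcal R$ write $AJ=\sum c_\nu\hat f_\nu J$ with $c_\nu\in R[z]$. Then $AJ'=\sum c'_\nu\hat f_\nu J'$, where $c'_\nu\in R[z]$ and $c'_\nu\equiv c_\nu\bmod z^2$.*

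*Proof.* By Lemma 4.3 and flatness, near a general point there are $\mathcal O[z]$-linear maps
$$\psi'_i:\mathcal H'\to e^{u_i/z}\mathcal O[[z]]$$
which turn $\nabla_a$ into $\partial_a$ and $\nabla_{z\partial_z}$ into $z\partial_z+\frac n2$. A flat pairing is diagonal with respect to them. After multiplying by a power of $z$ and rescaling the $\psi_i'$, the pairing of Theorem 3.2 is
$$P(m,m')=\sum_i\psi'_i(m)(-z)\,\psi'_i(m')(z).$$
Let $A_1,A_2\in\mathcal R$ be homogeneous. The function $P(A_1\Omega,A_2\Omega)$ has no pole at $z=0$. By Proposition 4.2(2) we have $(\nabla_{z\partial_z}+\nabla_{c_1})\Omega=0$, so this function is homogeneous of degree $\deg A_1+\deg A_2-n$.

For fixed $z$, the map $j$ turns $P$ into a flat pairing on $B$ between the connections $\partial_a-a/z$ and $\partial_a+a/z$. Such a pairing is polynomial in $\log Q$ and single-valued, hence constant. So $P(A_1\Omega,A_2\Omega)$ is a power series in the $Q^d$ with $d\in\Lambda$. Being homogeneous and without negative powers of $z$, it lies in $R[z]$.

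The determinant of $\big(P(\hat f_\mu\Omega,\hat f_\nu\Omega)\big)$ is non-zero and has degree $2\sum\deg f_\nu-nN=0$. It is therefore a non-zero constant, and Cramer's rule gives $c'_\nu\in R[z]$.

Write $\psi'_i(\Omega)=e^{u_i/z}(s'_i+O(z))$. Setting $z=0$ in $P(\Omega,A\Omega)$ shows that $\sum_i(s'_i)^2\ell_i$ is a non-zero $R$-linear map $H\otimes R\to R$ of degree $-n$. It is thus a constant multiple of $\int_X$.

Define $\psi_i$ and $s_i$ in the same way from $\mathcal H$, its generator $1$ and the Poincaré pairing. Then $\sum_is_i^2\ell_i=\int_X$. So each $s'_i/s_i$ is a non-zero constant, and
$$z\,d\log\psi'_i(\Omega)\equiv z\,d\log\psi_i(1)\pmod{z^2},$$
where $d$ is the differential on $S$. It follows that $\psi'_i(A\Omega)/\psi'_i(\Omega)\equiv\psi_i(A\cdot1)/\psi_i(1)$ modulo $z^2$, for all $A\in\mathcal R$. Hence $(c_\nu)$ and $(c'_\nu)$ solve the same linear system modulo $z^2$. Its matrix at $z=0$ is $(f_\nu(du_i))$, which is invertible. ∎

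### 5.2. Statement and proof of the main theorem

**Lemma 5.2.** *Suppose that $J'\ne J$, and let $d$ be a class of least degree with $J'_d\ne J_d$. Then there is a non-zero endomorphism of $H$ of degree $-c_1\cdot d-1$ which commutes with every $D\in H^2$ such that $D\cdot d=0$.*

*Proof.* For $f\in\operatorname{Sym}H^2$, let $f^{[d]}\in H[z]$ be its image under $a\mapsto a+(a\cdot d)z$. Put $\delta=J_d-J'_d$, and let $T(f)\in H$ be the coefficient of $z^1$ in $f^{[d]}\delta$.

Suppose that $f$ maps to zero in $H$, and apply Lemma 5.1 to $A=\hat f$. Then $c_\nu$ and $c'_\nu$ vanish at $Q=0$. Their $Q^e$-coefficients are determined recursively by the terms of $J$, respectively $J'$, in classes of degree at most $c_1\cdot e$. So they agree when $c_1\cdot e<c_1\cdot d$. Comparing coefficients of $Q^d$ gives
$$f^{[d]}\delta=\sum_\nu(c_{\nu,d}-c'_{\nu,d})f_\nu\ \in\ z^2H[z].$$
Thus $T(f)=0$, and $T$ descends to an endomorphism of $H$. It has degree $-c_1\cdot d-1$. It commutes with $D$ when $D\cdot d=0$, because then $D^{[d]}=D$.

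Suppose that $T=0$, and choose $a$ with $a\cdot d=1$. Then $(a+z)^k\delta$ has no $z^1$-term for any $k\ge0$. Writing $z=(a+z)-a$, we see that the same holds for $z^k\delta$. As $\delta\in H[z^{-1}]$, this forces $\delta=0$, a contradiction. ∎

**Theorem 5.3.** *An admissible Fano manifold satisfying (L) is of Hodge type over $\mathbb R$. In particular, its quantum $\mathcal D$-module underlies a variation of pure polarized non-commutative Hodge structures on all of $S$.*

*Proof.* Fix $d\ne0$, put $m=c_1\cdot d$, and take $D$ as in (L). Decompose $H$ into graded cyclic $\mathbb C[D]$-modules. If a summand lives in degrees $k,\dots,l$, then (L) gives $k+l\ge n-m$. Poincaré duality then gives $k+l\le n+m$.

A non-zero $\mathbb C[D]$-linear map of degree $e$ from a summand in degrees $k,\dots,l$ to one in degrees $k',\dots,l'$ requires $k+e\ge k'$ and $l+e\ge l'$. Hence $e\ge-m$. By Lemma 5.2 we conclude that $J'=J$.

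It follows that $\Omega\mapsto1$ defines an isomorphism $\mathcal H'[z^{-1}]\simeq M$ over $B$ which commutes with all $\nabla_a$. It also commutes with $\nabla_{z\partial_z}$, since $\nabla_{z\partial_z}+\nabla_{c_1}$ kills both generators. The simple module $M'$ therefore embeds into $M$ over $B$. Both have generic rank $N$, so $\mathcal V'\simeq\mathcal V$. Now apply Proposition 4.4 and Theorem 3.2. ∎

**Remark 5.4.** Condition (L) concerns only the finitely many classes with $c_1\cdot d<n$. For any admissible $X$, the proof shows that it suffices to know $J_d=J_d'$ for those classes at which (L) fails.

**Examples 5.5.**

1. Condition (L) holds for all del Pezzo surfaces. For threefolds it suffices to find $D$ with $D\cdot d=0$ and $D^2\ne0$. By the Hodge index theorem this is possible when the Picard number is at least three.
2. Every flag manifold $G/B$ is admissible [Ko] and satisfies (L). Indeed, the Weyl group acts on $H$ by ring automorphisms. Up to this action, a general real point of $d^\perp$ is ample, or is the pull-back of an ample class under a $\mathbb P^1$-fibration $G/B\to G/P$.
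3. If $d$ spans an extremal ray with contraction $X\to X'$, then the condition for $d$ holds when $\dim X\times_{X'}X\le n+c_1\cdot d$. This follows from the decomposition and hard Lefschetz theorems [dCM]. It covers smooth blow-ups, standard flips, projective bundles and flat quadric fibrations.

## 6. Projective bundles

A Fano tower may have other extremal contractions over which we have no control, so we do not try to check (L). Instead we show that the monodromy is determined by its restriction to large $|t|$.

Let $\mathbb T\subset S$ be an orbit of the maximal compact subgroup over which the $u_i$ are distinct. Fix a point of $\mathbb T$ and a large real $t_0$. Then $\pi_1(\mathbb T)=H^2(X,\mathbb Z)$ acts on $\Pi=\pi_1(\mathbb C\setminus\{u_i\},t_0)$. A *distinguished basis* of $\Pi$ consists of meridians $\gamma_1,\dots,\gamma_N$ along disjoint paths, ordered so that their product is the large loop $\gamma_\infty$.

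**Lemma 6.1.** *A Fano tower $X$ is admissible. For a suitable $\mathbb T$, some distinguished basis lies in a single orbit of $H^2(X,\mathbb Z)$.*

*Proof.* Clearly $H^2$ generates $H$. We argue by induction, starting from a point. Write $X=\mathbb P(V)\to Y$, where $V$ has rank $r\ge2$ and $V^\vee$ is globally generated. The base $Y$ is Fano [KMM, Corollary 2.9]. Denote the Novikov variables of $Y$ and of the fibre by $Q$ and $q$.

We use the decomposition theorem of Iritani and Koto [IK, Section 5]. Over a ring of series in $Q$ and a root of $q^{-1}$, it splits the quantum $\mathcal D$-module of $X$ into $r$ pull-backs of the big quantum $\mathcal D$-module of $Y$. So $U$ is conjugate to a sum of $r$ blocks, indexed by the roots $\lambda$ of $\lambda^r=q$. Each block is multiplication by the Euler field of $Y$ at a parameter $\varsigma(\lambda,Q)$, with Novikov variable $\lambda^{-c_1(V)}Q$. At $Q=0$, the $H^0$-component of $\varsigma$ is $r\lambda$. Its $H^2$-component there is a constant, which we absorb into the Novikov variable.

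Write this Novikov variable as $\varepsilon^{c_1(Y)}y$, and conjugate the block by $\varepsilon^{\deg}$. By the dimension axiom, a class in $H^{2k}(Y)$ then acts with a factor $\varepsilon^k$. Each insertion of a component of $\varsigma$ in $H^{2k}(Y)$ contributes a further factor $\varepsilon^{k-1}$. The block becomes
$$r\lambda+\varepsilon\big(h(y,\lambda)+U_Y(y)\big)+O(\varepsilon^2),\tag{6}$$
with a scalar $h$. The characteristic polynomial of $U$ is a polynomial in $Q$ and $q$. So (6) describes the eigenvalues for small $\varepsilon$, uniformly for $|\lambda|=1$ and $y\in\mathbb T_Y$.

Let $\mathbb T$ be the torus defined by these conditions. Over it, the eigenvalues lie in $r$ small discs around the points $r\lambda$. Each disc contains a small perturbation of a rescaled translate of the configuration of $Y$. In particular the eigenvalues are distinct, and $X$ is admissible.

At $q=1$, take the basis given by induction in the disc around $r$, and join it to $t_0$ along the real axis. The subgroup $H^2(Y,\mathbb Z)$ leaves the discs in place, so these meridians lie in one orbit. The loop in $q$ rotates the discs by $2\pi/r$. Its $k$-th power carries our meridians to a distinguished basis of the $k$-th disc, joined to $t_0$ by a radius and a large arc of angle $2\pi k/r$. For $0\le k<r$ these paths can be made disjoint, and we obtain the required basis. ∎

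**Theorem 6.2.** *Every Fano tower is of Hodge type over $\mathbb Q$.*

*Proof.* The divisor $\Delta$ is finite over $S$. So the fundamental group of its complement is generated by $\Pi$ and by $H^2(X,\mathbb Z)$, the latter placed at large $t$.

Let $\rho$ be the monodromy of $\mathcal V$ or of $\mathcal V'$. By Lemma 3.3 and Proposition 4.2(3), in both cases $\rho$ acts on $H$, with
$$\rho(a)=e^{-2\pi ia}\quad(a\in H^2(X,\mathbb Z)),\qquad\rho(\gamma_\infty)=-e^{2\pi ic_1}.$$
Each meridian acts as $\rho(\gamma_k)=1-v_k\otimes\beta_k$, with $v_k\in H$ and $\beta_k\in H^\vee$. By Lemma 6.1 we may take $v_k=e^{-2\pi ia_k}v_1$, where the classes $a_k\in H^2(X,\mathbb Z)$ do not depend on $\rho$.

Since $1-\rho(\gamma_\infty)$ is invertible, the $v_k$ form a basis of $H$. So $v_1$ is a unit of the ring $H$. After conjugating $\rho$ by multiplication with this unit, we have $v_1=1$, and all $v_k$ are determined.

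Modulo $v_1,\dots,v_{N-1}$ we have $\rho(\gamma_\infty)\equiv1-v_N\otimes\beta_N$, which determines $\beta_N$. Dividing by $\rho(\gamma_N)$ and repeating determines every $\beta_k$. Hence $\mathcal V$ and $\mathcal V'$ have the same monodromy.

The same procedure shows that $\rho$ preserves $\bigoplus_k(2\pi i)^kH^{2k}(X,\mathbb Q)$. Now apply Proposition 4.4. ∎

## 7. Zero loci and non-commutative Hodge structures

In this last section we pass from projective bundles to zero loci. Let $Y$ be a Fano tower, and let $E$ be globally generated of rank $r\ge2$, with $c_1(Y)-c_1(E)$ ample. The *reduced quantum $\mathcal D$-module* of $(Y,E)$ is the quotient of the Euler-twisted quantum $\mathcal D$-module by the kernel of $e(E)\cup$. It is the ambient quantum $\mathcal D$-module of a smooth zero locus of $E$ whenever the Poincaré pairing of that locus is non-degenerate on ambient classes.

Let $V$ be the total space of $E^\vee$, and put $P=\mathbb P(V)$ and $\xi=c_1(\mathcal O_P(1))$. The class $c_1(P)=r\xi+c_1(Y)-c_1(E)$ is ample, so $P$ is a Fano tower. From now on $R$ and $S$ refer to $Y$. We use the positive grading $\deg Q^d=(c_1(Y)-c_1(E))\cdot d$ and $\deg q=r$. Consider
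$$\mathcal H_P=H^*(P)\otimes R[q,z],\qquad\mathcal H_V=H^*(Y)\otimes R[\lambda,z].$$
The second module is the quantum $\mathcal D$-module of $V$, equivariant for scaling of the fibres, and $\lambda$ now denotes the equivariant parameter. Put $\theta=z\nabla_{q\partial_q}$.

By quantum Serre duality [IMM, Theorem 1.1 and Corollary 1.2], $e(E)\cup$ is a morphism from the Euler-twisted module to a pull-back of the quantum $\mathcal D$-module of $V$. By homogeneity, the change of variables consists here of signs on the $Q^d$ and a translation in $H^0$. Hence
$$\mathcal N=e(E)H^*(Y)\otimes R[z]\ \subset\ \mathcal H_V/\lambda\mathcal H_V$$
is stable under the connection. It agrees with the reduced quantum $\mathcal D$-module up to these signs and a twist by $e^{c(Q)/z}$ with $c\in R$. Neither operation affects the assertion to be proved.

**Lemma 7.1.** *The module $\mathcal H_P$ is finite over $R[z,\theta]$, and $\mathcal N\simeq(q\mathcal H_P+\theta\mathcal H_P)/\theta\mathcal H_P$.*

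*Proof.* Identify $\mathcal H_V$ and $\mathcal H_P$ with the modules of series generated by their $J$-functions. Consider the transformation
$$\Phi(f)=\sum_{k\ge0}\frac{q^k\,f(\xi+kz)}{\prod_{c=1}^ke_{\xi+cz}(V)},$$
where $f$ is a series with coefficients polynomial in $\lambda$, and $e_\lambda$ is the equivariant Euler class. It is injective and commutes with $R$, $z$ and $z\nabla_a$ for $a\in H^2(Y)$. Moreover
$$\Phi(\lambda f)=\theta\,\Phi(f),\qquad\Phi\big(e_\lambda(V)f(\lambda-z)\big)=q\,\Phi(f).\tag{7}$$
By [IK, Theorem 1.1], $\Phi(J_V)$ defines a point of the Givental cone of $P$. Since $r\ge2$, homogeneity gives $\Phi(J_V)=1+O(z^{-2})$. So $\Phi(J_V)=J_P$.

We obtain a map $\Phi:\mathcal H_V\to\mathcal H_P$ of free graded $R[z]$-modules. Modulo $Q$ and $z$ it is the isomorphism
$$H^*(Y)[\lambda]\to H^*(Y)[\xi,q]/(e_\xi(V)-q).$$
So $\Phi$ is bijective. This gives the finiteness and an isomorphism $\mathcal H_V/\lambda\mathcal H_V\simeq\mathcal H_P/\theta\mathcal H_P$.

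By (7), the image of $q\mathcal H_P$ in this quotient consists of series with values in $e(E)H^*(Y)$. The fundamental solution preserves this subspace, because $\mathcal N$ is stable under the connection. So the image lies in $\mathcal N$. It generates $\mathcal N$ modulo $Q$ and $z$, and hence equals $\mathcal N$. ∎

**Theorem 7.2.** *The reduced quantum $\mathcal D$-module of $(Y,E)$ underlies a variation of pure polarized non-commutative $\mathbb Q$-Hodge structures on $S$.*

*Proof.* We restrict all modules to $S$. By Theorem 6.2, $M=\mathcal H_P[q^{-1},z^{-1}]$ underlies a pure polarizable $\mathbb Q$-Hodge module on $\mathbb A^1\times S\times\mathbb G_m$. Its Hodge filtration is $F_pM=z^{-p}\mathcal H_P[q^{-1}]$ for large $p$.

Let $\overline M$ be its intermediate extension to $\mathbb A^1\times S\times\mathbb P^1$. Let $L=\mathcal H^0\pi_+\overline M$, where $\pi$ is the projection to $\mathbb A^1\times S$. By [Sai, 5.3.1], $L$ is pure and polarizable, and the direct image is strict. Since $G$ is a filtered colimit, $G(L)$ is, up to a power of $z$, the middle hypercohomology along $\mathbb P^1$ of
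$$G(\overline M)\xrightarrow{\ z\nabla\ }G(\overline M)\otimes\Omega^1_{\mathbb P^1}.\tag{8}$$
We compute $G(\overline M)$ with Saito's formula [Sai, 3.2.2], as in [RS20, Section 4]. For a local coordinate $w$ at $0$ or $\infty$, it reads
$$F_p\overline M=\sum_k\partial_w^k\,(V^{>-1}M\cap F_{p-k}M).$$

At $q=\infty$, Lemma 7.1 shows that $M$ is finitely generated over $\mathcal O_S[z^{\pm1},q^{-1}]\langle\theta\rangle$. Each $\bigcup_jz^jV^kM$ is a module over this ring, so it equals $M$ for some $k$. Multiplying by powers of $q^{-1}$, we get the same equality for every $k$. Thus any element of $M$ is moved into $V^{>-1}M$ by a power of $\partial_t$. It follows that $G(\overline M)$ is localized along $q=\infty$, and (8) can be computed on the affine $q$-line.

At $q=0$, the operator $\theta$ acts on $\mathcal H_P/q\mathcal H_P$ as $\xi\cup$, by the divisor axiom. This is nilpotent, so the $V$-filtration is $V^kM=q^k\mathcal H_P[z^{-1}]$. On the affine line we therefore have
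$$G(\overline M)=\overline{\mathcal H}:=\sum_k(z\partial_q)^k\mathcal H_P .$$
If $m\in\overline{\mathcal H}$ and $z\partial_qm\in\mathcal H_P$, then $m\in V^0M$, because $\partial_q$ is injective on $\operatorname{gr}^k_VM$ for $k<0$. Hence $m\in\mathcal H_P$. Using Lemma 7.1, we conclude that
$$G(L)=\overline{\mathcal H}/z\partial_q\overline{\mathcal H}=\mathcal H_P/(\mathcal H_P\cap q^{-1}\theta\mathcal H_P)\simeq(q\mathcal H_P+\theta\mathcal H_P)/\theta\mathcal H_P\simeq\mathcal N .$$

Discard the simple summands of $L$ which vanish after inverting $\partial_t$. This does not change $G(L)$, and now $L\subset\mathcal N[z^{-1}]$. The identities (1) hold on $\mathcal N[z^{-1}]$. So the modules $z^{-p}\mathcal N$, for $p\ge0$, form a good filtration whose graded module is finite over $\mathcal O_S[t,\tau]$. All lines are therefore non-characteristic for $L$, and Theorem 3.2 applies. ∎
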